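\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\Cech}{\v{C}ech }
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\tr}{tr}

\title{Optimal Dimensionality Reduction for $k$-Distance \Cech Filtrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given $n$ points in Euclidean space, we ask how many dimensions are needed to
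preserve their \Cech filtration for the $k$-distance. Arya, Boissonnat, Dutta
and Lotz [\emph{J. Appl. Comput. Topol.}, 2021] showed that a
Johnson-Lindenstrauss map into $O(\e^{-2}\log n)$ dimensions preserves the
squared radius of every simplex up to a factor $1\pm\e$, and hence the
persistent homology. We obtain the same conclusion in dimension
\[
 O\left(\min\left\{\frac{\log 2N}{\e^2},\ \frac{\sqrt{N\log 2N}}{\e}\right\}\right),
 \qquad N=\frac nk .
\]
In particular, $O(1/\e)$ dimensions suffice when $k$ is a fixed fraction of $n$,
however large $n$ is. We prove a matching lower bound for all $\e$ and all
integers $N$ above an absolute constant, so no better function of $N$ and $\e$
is possible.

Our embeddings are non-linear, and we show that this is necessary. We also
obtain a terminal version, which preserves the $k$-distance of every point of
the ambient space in dimension $O(\e^{-2}\log(2N/\e))$.
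\end{abstract}

\section{Introduction}\label{sec:intro}

Persistent homology describes a point cloud through the sublevel sets of a
distance function. With the ordinary distance, a few outliers can change this
description completely. The \emph{$k$-distance} of Chazal, Cohen-Steiner and
M\'erigot~\cite{CCM} avoids the problem by averaging over the $k$ nearest
neighbours. It is the distance to the empirical measure with mass parameter
$k/n$, and it is this ratio, rather than $k$, that governs its stability. The
regime in which $n$ grows while $k/n$ stays fixed is therefore a natural one.
Computations with the $k$-distance are expensive in high dimension, and one
would like to move the data to a space of low dimension first.

\medskip\noindent{\bf The Johnson-Lindenstrauss Lemma.}
A random linear map into $O(\e^{-2}\log n)$ dimensions preserves all distances
among $n$ points up to a factor $1\pm\e$~\cite{JL}. For points in $\R^D$, the
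optimal dimension is now known to be of order
\begin{equation}\label{eq:jain}
 \min\{D,\ n-1,\ \e^{-2}\log(2+\e^2n)\}.
\end{equation}
The lower bound is due to Larsen and Nelson~\cite{LN} and Alon and
Klartag~\cite{AK}. The upper bound was proved recently by Jain~\cite{Jain}, with
a linear map. Narayanan and Nelson~\cite{NN}, following Mahabadi et
al.~\cite{MMMR}, showed that $O(\e^{-2}\log n)$ dimensions even suffice for a
\emph{terminal} embedding, which preserves the distances between the data and
all other points of $\R^D$.

For some objectives the dependence on $n$ disappears. Makarychev, Makarychev and
Razenshteyn~\cite{MMR} showed that a random projection to
$O(\e^{-2}\log(m/\e))$ dimensions preserves the cost of every partition into
$m$ clusters. This controls the sum of the costs of the clusters. For a \Cech
filtration we need a relative error bound on each $k$-subset separately.

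\medskip\noindent{\bf Dimension Reduction and Persistent Homology.}
Sheehy~\cite{Sheehy} and Lotz~\cite{Lotz} proved that random projections
approximately preserve the ordinary \Cech filtration. Answering a question of
Sheehy, Arya, Boissonnat, Dutta and Lotz~\cite{ABDL} extended this to the
$k$-distance. Their main theorem says that a linear map which preserves pairwise
distances also preserves the radius of every simplex of the $k$-distance \Cech
filtration. Later work has treated Gaussian kernels~\cite{BD,DD}. For the
$k$-distance of an arbitrary point set, the best bound we know of
is~\eqref{eq:jain}, obtained by combining~\cite{ABDL} with~\cite{Jain}. It does
not improve as $k$ grows, and no argument that preserves all pairwise distances
can do better.

\paragraph*{Our Contribution}
We give up pairwise distances and preserve the radii directly. Put $N=n/k$ and
\[
 \Phi(N,\e)=\min\left\{\e^{-2}\log 2N,\ \ \e^{-1}\sqrt{N\log 2N}\right\}.
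\]
Theorem~\ref{thm:upper} gives the conclusion of the main theorem of~\cite{ABDL}
in dimension $O(\Phi(N,\e))$. For fixed $\e$, this is asymptotically smaller
than the worst case of~\eqref{eq:jain} whenever $n/k=n^{o(1)}$. For a fixed mass
parameter, it removes the dependence on $n$ and also replaces $\e^{-2}$ by
$\e^{-1}$. Theorem~\ref{thm:lower} shows that $\Phi$ is optimal up to a constant
factor, including the logarithm under the square root. The lower bound holds for
all large $k$, and for every $k$ when $N\ge\e^{-3}$.

The upper bound starts from $O(N)$ \emph{anchors}, chosen so that every point is
within a constant multiple of its $k$-distance from an anchor. We preserve the
geometry of the anchors, and we keep the length of each point's offset from its
anchor exactly. After that, only \emph{averages} of the offsets have to be
preserved, and these form a set of Gaussian width $O(\sqrt{\log 2N})$. For the
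lower bound, we construct a point set on part of which every valid embedding is
almost linear. We then use the kernel of the linear map to find subsets that are
distorted.

Several ingredients come from earlier work. The expression of a radius as a
variance is from~\cite{ABDL,Lotz}. The anchors are a version of the density nets
of Chan, Dinitz and Gupta~\cite{CDG} and of the decluttering procedure of Buchet
et al.~\cite{BDWW}. The minimax step in Theorem~\ref{thm:terminal} is that
of~\cite{MMMR,NN}. Keeping principal components and recording the size of the
remainder is a familiar device in clustering~\cite{FSS,SW}. Testing an embedding
on basis vectors and sparse vectors goes back to~\cite{LN}, where the analysis
is a counting argument.

\paragraph*{Extensions}
One embedding serves all parameters $k'\ge k$ at once. In dimension
$O(\e^{-2}\log(2N/\e))$ we can also preserve the $k$-distance of every point of
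$\R^D$, which improves the terminal theorem of~\cite{ABDL} for large $k$. In
contrast, affine maps need $\Omega(\log n)$ dimensions even for $k=n/2$.

\paragraph*{Run-time and Efficiency}
The constructions are randomized and succeed with probability at least $1/2$.
They use a greedy scan of the data and a Gaussian matrix, together with either
one eigendecomposition or one convex feasibility problem per point. The
$\binom nk$ barycenters are never enumerated.

\paragraph*{Outline}
Section~\ref{sec:prelim} collects the background. The upper bound is proved in
Section~\ref{sec:upper} and the lower bound in Section~\ref{sec:lower}.
Section~\ref{sec:ext} contains the extensions, and Section~\ref{sec:concl} some
open questions. One elementary lemma is proved in the Appendix.

\section{Preliminaries}\label{sec:prelim}

Throughout, $P=(p_1,\dots,p_n)$ is a family of points of $\R^D$, with repetitions
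allowed, $1\le k\le n$, $N=n/k$ and $\e\in(0,1)$. Logarithms are natural. The
letters $C,c$ denote positive absolute constants whose values may change. For a
probability vector $\nu$ on $[n]$, the \emph{variance} of $P$ is
\begin{equation}\label{eq:var}
 \Var_P(\nu)=\min_x\sum_i\nu_i\|x-p_i\|^2
 =\sum_i\nu_i\|p_i\|^2-\Big\|\sum_i\nu_ip_i\Big\|^2
 =\frac12\sum_{i,j}\nu_i\nu_j\|p_i-p_j\|^2 .
\end{equation}

\subsection{Random Projections}

The \emph{Gaussian width} of a bounded set $Y\subset\R^D$ is
$w(Y)=\E\sup_{y\in Y}\ip gy$, where $g$ is a standard Gaussian vector. We use the
Gaussian case of the matrix deviation inequality.

\begin{theorem}[{Liaw, Mehrabian, Plan and Vershynin~\cite[Theorem 1.4]{LMPV}}]
\label{thm:dev}
Let $G$ be an $s\times D$ matrix with independent $\mathcal N(0,1/s)$ entries,
and let $Y$ lie in the ball of radius $\rho$ about the origin. For $\tau\ge1$,
with probability at least $1-e^{-\tau^2}$,
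\[
 \sup_{y\in Y}\big|\|Gy\|-\|y\|\big|\le \frac{C\,(w(Y)+\tau\rho)}{\sqrt s}.
\]
\end{theorem}

Taking $Y=\{v\}$ with $\|v\|\le1$ and integrating the tail gives
\begin{equation}\label{eq:subg}
 \E\exp\big(c\,s\,(\|Gv\|-\|v\|)^2\big)\le2 .
\end{equation}
We also need the lower bound for pairwise distances.

\begin{theorem}[Larsen and Nelson~\cite{LN}]\label{thm:LN}
For $m\ge2$ and $(\log_2m)^{0.5001}/\sqrt m<\e<1$, there is a set of $m$ points
in $\R^m$ such that every map into $\R^d$ preserving its squared distances up to
a factor $1\pm\e$ has $d=\Omega(\e^{-2}\log(\e^2m))$.
\end{theorem}

If $m\ge\e^{-3}$ and $m$ exceeds an absolute constant, then the hypothesis holds
and $\e^2m\ge m^{1/3}$. The bound is then $\Omega(\e^{-2}\log m)$.

\subsection{$k$-Distance}

For a $k$-subset $S\subseteq[n]$, let $\nu^S$ be the uniform probability vector
on $S$. The convex hull of these vectors is
\[
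 \Delta_k=\Big\{\nu\in[0,1/k]^n:\ \sum_i\nu_i=1\Big\},
\]
and $\Delta_{k'}\subseteq\Delta_k$ for $k'\ge k$.

\begin{definition}[$k$-distance]
For $x\in\R^D$,
\[
 d_{P,k}^2(x)=\min_{|S|=k}\frac1k\sum_{i\in S}\|x-p_i\|^2
 =\min_{\nu\in\Delta_k}\sum_i\nu_i\|x-p_i\|^2 .
\]
\end{definition}

The function $d_{P,k}$ is $1$-Lipschitz, being a minimum of $1$-Lipschitz
functions. The next lemma explains why $N$ takes the place of $n$.

\begin{lemma}\label{lem:topk}
If random variables $X_1,\dots,X_n$, not necessarily independent, satisfy
$\E\exp(X_i^2/\beta^2)\le2$, then
$\E\max_{\nu\in\Delta_k}\sum_i\nu_iX_i^2\le\beta^2\log2N$.
\end{lemma}

\begin{proof}
By convexity,
$\exp(\sum_i\nu_iX_i^2/\beta^2)\le\frac1k\sum_i\exp(X_i^2/\beta^2)$ for all
$\nu\in\Delta_k$. The right side has expectation at most $2N$. Take logarithms
and apply Jensen's inequality.
\end{proof}

\begin{lemma}\label{lem:K}
For vectors $v_1,\dots,v_n$ of norm at most $1$, let
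\[
 K(v)=\Big\{\sum_i\sqrt{\nu_i}\,a_iv_i:\ \nu\in\Delta_k,\ \sum_ia_i^2\le1\Big\}.
\]
This set is compact and symmetric, lies in the unit ball, and satisfies
$w(K(v))\le2\sqrt{\log2N}$. If $\nu\in\Delta_k$ and
$\Lambda^2=\sum_i\nu_i\ell_i^2$ for some reals $\ell_i$, then
$\sum_i\nu_i\ell_iv_i\in\Lambda K(v)$.
\end{lemma}

\begin{proof}
Compactness and symmetry are clear. By Cauchy-Schwarz,
\begin{equation}\label{eq:support}
 \max_{y\in K(v)}\ip zy=\max_{\nu\in\Delta_k}\Big(\sum_i\nu_i\ip z{v_i}^2\Big)^{1/2}.
\end{equation}
This is at most $\|z\|$. The width bound follows from Lemma~\ref{lem:topk} with
$X_i=\ip g{v_i}$ and $\beta=2$. For the last claim, take
$a_i=\sqrt{\nu_i}\,\ell_i/\Lambda$, the case $\Lambda=0$ being trivial.
\end{proof}

\subsection{Persistent Homology}

The sublevel set $\{d_{P,k}\le\alpha\}$ is the union, over all $k$-subsets $S$,
of the possibly empty balls $\{x:\frac1k\sum_{i\in S}\|x-p_i\|^2\le\alpha^2\}$.
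The \emph{$k$-distance \Cech complex} $\check C_\alpha(P,k)$ is the nerve of
these balls. Its simplices are the non-empty families $\sigma$ of $k$-subsets
with $\rad_P(\sigma)\le\alpha$, where
\[
 \rad_P^2(\sigma)=\min_x\max_{S\in\sigma}\frac1k\sum_{i\in S}\|x-p_i\|^2 .
\]
This is the weighted \Cech complex of barycenters studied in~\cite{ABDL}, with
each barycenter labelled by its subset. By the Persistent Nerve
Lemma~\cite{CO}, it has the persistent homology of $d_{P,k}$.

\begin{definition}\label{def:image}
A family $Q=(q_1,\dots,q_n)$ in $\R^d$ is a \emph{$(k,\e)$-image} of $P$ if, for
every non-empty family $\sigma$ of $k$-subsets,
\[
 (1-\e)\rad_P^2(\sigma)\le\rad_Q^2(\sigma)\le(1+\e)\rad_P^2(\sigma).
\]
\end{definition}

This is the conclusion of the main theorem of~\cite{ABDL}. As there, the
barycenters and their weights are recomputed from $Q$. With
$\beta=(1-\e)^{-1/2}$, it implies that for all $\alpha\ge0$,
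\begin{equation}\label{eq:inter}
 \check C_{\alpha/\beta}(P,k)\subseteq\check C_\alpha(Q,k)
 \subseteq\check C_{\alpha\beta}(P,k).
\end{equation}
That is, the two filtrations are multiplicatively $\beta$-interleaved.

\begin{lemma}\label{lem:rad}
We have
$\rad_P^2(\sigma)=\max\{\Var_P(\nu):\nu\in\conv\{\nu^S:S\in\sigma\}\}$.
\end{lemma}

\begin{proof}
The function $\sum_i\nu_i\|x-p_i\|^2$ is convex in $x$ and linear in $\nu$, and
$x$ may be restricted to $\conv P$. Exchange the minimum and the maximum by the
minimax theorem, and use~\eqref{eq:var}.
\end{proof}

\section{Non-linear maps preserve $k$-distance \Cech filtrations in dimension
$O(\Phi)$}\label{sec:upper}

\begin{theorem}[Upper bound]\label{thm:upper}
For all $P$, $k$ and $\e$, there is a map $f:P\to\R^d$ with
$d\le C\,\Phi(n/k,\e)$ such that
\begin{equation}\label{eq:goal}
 (1-\e)\Var_P(\nu)\le\Var_{f(P)}(\nu)\le(1+\e)\Var_P(\nu)
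 \qquad\text{for all }\nu\in\Delta_k .
\end{equation}
Consequently $f(P)$ is a $(k,\e)$-image of $P$, and the $k$-distance \Cech
filtrations of $P$ and $f(P)$ are multiplicatively $(1-\e)^{-1/2}$-interleaved.
\end{theorem}

We use one construction for each term in $\Phi$. Both begin with the same
anchors.

\begin{lemma}[Anchors]\label{lem:anchor}
There is a set $T\subseteq P$ with $|T|\le2N$ such that every $x\in\R^D$ is
within distance $7d_{P,k}(x)$ of $T$.
\end{lemma}

\begin{proof}
Write $\rho=d_{P,k}$. Scan $P$ in order of non-decreasing $\rho$, and add $p$ to
$T$ if $\|p-t\|>3\rho(p)$ for every $t$ already in $T$. The closed balls of
radius $\frac32\rho(t)$ about the points $t\in T$ are then disjoint. By Markov's
inequality, each contains at least $5k/9$ of the $k$ nearest neighbours of its
center. Hence $|T|\le2N$.

Given $x$, let $p$ be a nearest point of $P$. Then $\|x-p\|\le\rho(x)$, and so
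$\rho(p)\le2\rho(x)$. By construction, $p$ is within $3\rho(p)\le6\rho(x)$ of
$T$.
\end{proof}

For each $x\in\R^D$, fix a nearest point $t(x)\in T$ and write
\[
 x=t(x)+\ell(x)u(x),\qquad \ell(x)=\|x-t(x)\|,\qquad\|u(x)\|=1 .
\]
The unit vector $u(x)$ is arbitrary if $\ell(x)=0$. For $x=p_i$ we write
$t_i,\ell_i,u_i$. For $\nu\in\Delta_k$, put $\Lambda_\nu^2=\sum_i\nu_i\ell_i^2$.
Since $d^2_{P,k}(p_i)\le\sum_j\nu_j\|p_i-p_j\|^2$, Lemma~\ref{lem:anchor}
and~\eqref{eq:var} give
\begin{equation}\label{eq:Lambda}
 \Lambda_\nu^2\le98\Var_P(\nu).
\end{equation}

The first construction is for small $N$, when we can afford to keep the span of
the anchors exactly.

\begin{theorem}\label{thm:pca}
There is a map satisfying~\eqref{eq:goal} with
$d\le C\big(N+\e^{-1}\sqrt{N\log2N}\big)$.
\end{theorem}

\begin{proof}
Let $s=\lceil C'\e^{-1}\sqrt{N\log2N}\rceil$ for a large absolute constant $C'$.
We may assume $D>s$. Let $E$ be the span of $T$ and of $s$ leading eigenvectors
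of the matrix $\frac1n\sum_iu_iu_i^{\mathsf T}$. Let $\Pi$ be the orthogonal
projection onto $E^\perp$, and put $v_i=\Pi u_i$, so that $\Pi p_i=\ell_iv_i$.

The matrix has trace $1$, so its remaining eigenvalues are at most $1/s$. Thus
$\frac1n\sum_i\ip z{v_i}^2\le1/s$ for every unit vector $z$. As $\nu_i\le N/n$
on $\Delta_k$, equation~\eqref{eq:support} shows that
\begin{equation}\label{eq:smallK}
 \|y\|\le\sqrt{N/s}\qquad\text{for all }y\in K(v).
\end{equation}

Take $G$ as in Theorem~\ref{thm:dev}, and let $\psi_i$ be the vector $Gv_i$
rescaled to have length $\|v_i\|$. Then
$\|\psi_i-Gv_i\|=|\|Gv_i\|-\|v_i\||$. Put $\omega=C\sqrt{\log(2N)/s}$. With
probability at least $1/2$, we have both
\begin{equation}\label{eq:two}
 \sup_{y\in K(v)}\big|\|Gy\|-\|y\|\big|\le\omega,
 \qquad
 \max_{\nu\in\Delta_k}\sum_i\nu_i\|\psi_i-Gv_i\|^2\le\omega^2 .
\end{equation}
The first bound follows from Theorem~\ref{thm:dev} and Lemma~\ref{lem:K}. The
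second follows from~\eqref{eq:subg}, Lemma~\ref{lem:topk} and Markov's
inequality. Fix such a $G$ and define
\[
 f(p_i)=(p_i-\Pi p_i,\ \ell_i\psi_i)\in E\oplus\R^s .
\]
The dimension is at most $2N+2s$.

The map preserves the component in $E$ and the length of the other component.
By~\eqref{eq:var}, therefore,
\[
 \Var_{f(P)}(\nu)-\Var_P(\nu)
 =\Big\|\sum_i\nu_i\ell_iv_i\Big\|^2-\Big\|\sum_i\nu_i\ell_i\psi_i\Big\|^2 .
\]
The first sum is $\Lambda_\nu y$ for some $y\in K(v)$. By Cauchy-Schwarz
and~\eqref{eq:two}, the second sum is within $\Lambda_\nu\omega$ of
$\Lambda_\nu Gy$. Its norm thus differs from $\Lambda_\nu\|y\|$ by at most
$2\Lambda_\nu\omega$. Using~\eqref{eq:smallK}, \eqref{eq:Lambda} and
$\log2N\le N$, we obtain
\[
 |\Var_{f(P)}(\nu)-\Var_P(\nu)|
 \le\Lambda_\nu^2\big(4\omega\sqrt{N/s}+4\omega^2\big)
 \le\frac{C\sqrt{N\log2N}}{s}\Var_P(\nu).
\]
For $C'$ large enough, this is at most $\e\Var_P(\nu)$.
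\end{proof}

When $N$ is large, the anchors have to be projected as well. A random projection
may then distort a few of the offsets badly. We repair these one at a time, and
show that they are too few to affect any average over $k$ points.

\begin{theorem}\label{thm:terminal}
There is a map $f:\R^D\to\R^d$ with $d\le C\e^{-2}\log(2N/\e)$ such that, for
all $x\in\R^D$ and $\nu\in\Delta_k$,
\begin{equation}\label{eq:terminal}
 \Big|\sum_j\nu_j\|f(x)-f(p_j)\|^2-\sum_j\nu_j\|x-p_j\|^2\Big|
 \le\e\sum_j\nu_j\|x-p_j\|^2 .
\end{equation}
In particular, $f$ satisfies~\eqref{eq:goal}.
\end{theorem}

\begin{proof}
The last claim follows by taking $x=p_i$, multiplying by $\nu_i$ and summing.
It suffices to prove~\eqref{eq:terminal} with $C\e$ on the right, and then to
rescale $\e$.

\medskip\noindent\emph{Choice of the projection.}
Let $W$ be the set of vectors $(t-t')/\|t-t'\|$ for distinct $t,t'\in T$, and let
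$Y=\conv(W\cup K(u))$, where $K(u)$ is built from $u_1,\dots,u_n$. The set $Y$ is
compact, convex and symmetric, and lies in the unit ball. Since $|W|\le4N^2$,
Lemma~\ref{lem:K} gives $w(Y)\le C\sqrt{\log2N}$.

Take $G$ with $s=\lceil C'\e^{-2}\log(2N/\e)\rceil$ rows, for a large absolute
constant $C'$. Apply Theorem~\ref{thm:dev} with $\tau^2=10\log(2N/\e)$. The bound
\begin{equation}\label{eq:onY}
 \big|\|Gy\|-\|y\|\big|\le\e\qquad\text{for all }y\in Y
\end{equation}
fails with probability at most $(\e/2N)^{10}$. The same is true with any one of
the sets $u_j+Y$ in place of $Y$, because this set has the same width and lies
in the ball of radius $2$.

Call $p_j$ \emph{good} if $|\|Gu_j\|-1|\le\e$ and
$|\ip{Gu_j}{Gy}-\ip{u_j}y|\le3\e$ for all $y\in Y$, and \emph{bad} otherwise.
If~\eqref{eq:onY} holds on $u_j+Y$, then $G$ changes each $\|u_j\pm y\|^2$ by at
most $5\e$, and $p_j$ is good by polarization. So $p_j$ is bad with probability
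at most $(\e/2N)^{10}$. Since $\E(1+\|Gu_j\|)^4\le32$, Cauchy-Schwarz gives
\[
 \E\ \frac1k\sum_{j:\,p_j\text{ bad}}(1+\|Gu_j\|)^2
 \le6N\Big(\frac{\e}{2N}\Big)^5\le\frac{\e^2}5 .
\]
With probability at least $1/2$, then, \eqref{eq:onY} holds and
\begin{equation}\label{eq:bad}
 \frac1k\sum_{j:\,p_j\text{ bad}}(1+\|Gu_j\|)^2\le\e^2 .
\end{equation}
Fix such a $G$, and regard $\R^s$ as a coordinate subspace of $\R^{s+1}$.

\medskip\noindent\emph{Definition of the map.}
We choose a unit vector $\phi(x)\in\R^{s+1}$ for each $x$. For a good data point,
put $\phi(p_j)=Gu_j/\|Gu_j\|$. For any other $x$, the minimax theorem
and~\eqref{eq:onY} give
\[
 \min_{z\in\R^s,\ \|z\|\le1}\ \max_{y\in Y}\big(\ip{u(x)}y-\ip z{Gy}\big)
 =\max_{y\in Y}\big(\ip{u(x)}y-\|Gy\|\big)\le\e .
\]
Take a minimizer $z$ and put $\phi(x)=(z,\sqrt{1-\|z\|^2})$. Since $Y$ is
symmetric and $\|Gy\|\le2$ on $Y$, in both cases we have
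\begin{equation}\label{eq:phiA}
 |\ip{\phi(x)}{Gy}-\ip{u(x)}y|\le5\e\qquad\text{for all }y\in Y .
\end{equation}
Write $\phi_j=\phi(p_j)$. Treating good points by their definition and bad
points by~\eqref{eq:bad}, we also have
\begin{equation}\label{eq:phiB}
 \sum_j\nu_j\|\phi_j-Gu_j\|^2\le2\e^2\qquad\text{for all }\nu\in\Delta_k .
\end{equation}
Define $f(x)=Gt(x)+\ell(x)\phi(x)$.

\medskip\noindent\emph{The error.}
Fix $x$ and $\nu$, and write $\ell,u,\phi$ for $\ell(x),u(x),\phi(x)$. Put
$R^2=\sum_j\nu_j\|x-p_j\|^2$ and $v_j=t(x)-t_j$. By Lemma~\ref{lem:anchor},
$\ell\le7R$. Also $\ell_j\le\ell+\|x-p_j\|$ and
$\|v_j\|\le\ell+\|x-p_j\|+\ell_j$. Hence
\begin{equation}\label{eq:sizes}
 \ell\le7R,\qquad\Lambda_\nu\le8R,\qquad\sum_j\nu_j\|v_j\|^2\le(16R)^2 .
\end{equation}
As $u,u_j,\phi,\phi_j$ are unit vectors, expanding the squares gives
\begin{align*}
 \|f(x)-f(p_j)\|^2-\|x-p_j\|^2
 ={}&\big(\|Gv_j\|^2-\|v_j\|^2\big)+2\ell\big(\ip\phi{Gv_j}-\ip u{v_j}\big)\\
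 &-2\ell_j\big(\ip{\phi_j}{Gv_j}-\ip{u_j}{v_j}\big)
 -2\ell\ell_j\big(\ip\phi{\phi_j}-\ip u{u_j}\big).
\end{align*}
Since $v_j\in\|v_j\|Y$, the bounds~\eqref{eq:onY} and~\eqref{eq:phiA} show that
the first three terms contribute at most
$3\e\|v_j\|^2+10\e\|v_j\|(\ell+\ell_j)$ in absolute value.
By~\eqref{eq:sizes}, the $\nu$-average of this quantity is at most $C\e R^2$.

We average the fourth term before estimating it. By Lemma~\ref{lem:K},
$\sum_j\nu_j\ell_ju_j=\Lambda_\nu y$ for some $y\in Y$. By~\eqref{eq:phiB} and
Cauchy-Schwarz, $\sum_j\nu_j\ell_j\phi_j$ is within $\sqrt2\,\e\Lambda_\nu$ of
$\Lambda_\nu Gy$. By~\eqref{eq:phiA}, the average of the fourth term has absolute
value at most $2(5+\sqrt2)\e\ell\Lambda_\nu\le C\e R^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
If $N\le\e^{-2}\log2N$, then $\Phi=\e^{-1}\sqrt{N\log2N}\ge N$, and we use
Theorem~\ref{thm:pca}. Otherwise $\Phi=\e^{-2}\log2N<N$. In this case
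$1/\e\le2N$, so $\log(2N/\e)\le2\log2N$, and we use Theorem~\ref{thm:terminal}.
This proves~\eqref{eq:goal}. The remaining claims follow from
Lemma~\ref{lem:rad} and~\eqref{eq:inter}.
\end{proof}

\section{No map preserves the radii in fewer dimensions}\label{sec:lower}

\begin{theorem}[Lower bound]\label{thm:lower}
There are absolute constants $c,N_0>0$ with the following property. Let
$N\ge N_0$ be an integer and let $\e\in(0,1)$. For all sufficiently large $k$,
there is a family $P$ of $Nk$ points such that every $(k,\e)$-image of $P$ in
$\R^d$ has $d\ge c\,\Phi(N,\e)$. If $N\ge\e^{-3}$, this holds for every $k\ge1$.
\end{theorem}

The case $N\ge\e^{-3}$ will follow from Theorem~\ref{thm:LN}. The other case
needs a new example, which we first describe as a measure.

Let $a\ge1$, $L\ge2$ and $N\ge2L^2+3$ be integers, and put $b=aL$ and $r=aL^2$.
Partition $[r]$ into $L^2$ \emph{short blocks} $I$ of size $a$, and also into $L$
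\emph{long blocks} $J$ of size $b$. Vectors indexed by a block are extended by
zeros to $\R^r$. Take a non-atomic measure space of total mass $N$, with measure
$\mu$ and an $\R^r$-valued function $x$, made of the following parts.
\begin{itemize}
\item For each short block $I$ there is a part $\cA_I$ of mass $1$. On it,
$x=\xi/\sqrt a$ with $\xi$ uniform in $\{\pm1\}^I$.
\item There is a part $\cB$ of mass $L^2$. Under the normalized measure on $\cB$,
$x=g/\sqrt b$, where $J$ is a uniformly random long block and $g$ is a standard
Gaussian vector in $\R^J$. We write $\E$ for the mean over $\cB$.
\item The remaining part $\cO$ has mass at least $3$, and $x=0$ on it.
\end{itemize}
Cut each part into \emph{cells} of mass $1/k$, and let $P$ consist of the $Nk$
means of $x$ over the cells. We view $P$ as a function $p$ that is constant on
cells, and likewise an image $Q$ as a function $q$.

We choose the cells so that $\int\|x-p\|^2d\mu\to0$ as $k\to\infty$. To see that
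this is possible, approximate $x$ in $L^2$ by a simple function, and cut so that
all but a bounded number of cells lie within its level sets.

For a bounded measurable function $h$, put
$\|h\|_*=\max\{\int|h|\,d\mu,\ \sup|h|\}$. The next lemma turns the preservation
of radii into the preservation of inner products between averages. Its proof is
in the Appendix.

\begin{lemma}\label{lem:tests}
There is an absolute constant $C_1$ such that the following holds for all
sufficiently large $k$, with $\eta=C_1\e$. After a translation, every
$(k,\e)$-image $q$ of $P$ satisfies $\E\|q\|^2\le1+\eta$ and, for all bounded
measurable $h,h'$,
\begin{equation}\label{eq:tests}
 \Big|\Big\langle\int hq\,d\mu,\int h'q\,d\mu\Big\rangle
 -\Big\langle\int hx\,d\mu,\int h'x\,d\mu\Big\rangle\Big|
 \le\eta\,\|h\|_*\|h'\|_* .
\end{equation}
\end{lemma}

\begin{lemma}\label{lem:core}
There are absolute constants $c_0,L_0>0$ such that, if $L\ge L_0$,
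$\e\le c_0\sqrt{\log L}/(aL)$ and $k$ is sufficiently large, then every
$(k,\e)$-image of $P$ in $\R^d$ has $d>r/2$.
\end{lemma}

\begin{proof}
Put $\tau=\frac12\sqrt{\log L}$, which we may assume is at least $1$. Take
$c_0=1/(8C_1)$, so that $\eta\le\tau/(4aL)$. Suppose that $q$ is an image with
$d\le r/2$, translated as in Lemma~\ref{lem:tests}. Below, $Z$ denotes a standard
normal variable.

Let $F$ be the $d\times r$ matrix with columns
\[
 F_j=\sqrt a\int_{\cA_I}\xi_j\,q\,d\mu\qquad(j\in I).
\]
The same integral with $x$ in place of $q$ is the basis vector $e_j$, and
$\|\xi_j1_{\cA_I}\|_*=1$. Applying~\eqref{eq:tests} to two such functions gives
\begin{equation}\label{eq:gram}
 |\ip{F_j}{F_l}-\delta_{jl}|\le a\eta\le\frac{\tau}{4L}
 \qquad\text{for all }j,l\in[r].
\end{equation}
If a function $h$ on $\cB$ has $\E|h|\le m$ and $\sup|h|\le L^2m$, then
$\|h1_{\cB}/L^2\|_*\le m$. Pairing it with $\xi_j1_{\cA_I}$
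in~\eqref{eq:tests} gives
\begin{equation}\label{eq:cross}
 \big|\E\,h\ip{F_j}q-\E\,hx_j\big|\le\sqrt a\,\eta m\le\frac{\tau m}{4\sqrt r}.
\end{equation}

\medskip\noindent\emph{Step 1: $q$ is close to $Fx$ on $\cB$.}
Let $\bar x_j=x_j$ if $|g_j|\le L$, and $\bar x_j=0$ otherwise. Then
\[
 1-\E\|\bar x\|^2=\E\|x-\bar x\|^2=\E Z^21_{\{|Z|>L\}}\le3/L^2 .
\]
We may apply~\eqref{eq:cross} to $h=\bar x_j$ with
$m=1/(L\sqrt b)=1/\sqrt{Lr}$. Summing over $j$ gives
\[
 \E\ip{F\bar x}q\ge1-\frac3{L^2}-\frac{\tau}{4\sqrt L}.
\]
Distinct coordinates of $\bar x$ are orthogonal in $L^2$, by symmetry, and so are
those of $x-\bar x$. The diagonal case of~\eqref{eq:gram} therefore gives
$\E\|F\bar x\|^2\le1+\tau/(4L)$ and $\E\|F(x-\bar x)\|^2\le6/L^2$. Expanding
$\E\|q-F\bar x\|^2$ and using $\E\|q\|^2\le1+\eta$, we conclude that
\begin{equation}\label{eq:rigid}
 \E\|q-Fx\|^2\le\frac{C\tau}{\sqrt L}.
\end{equation}

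\medskip\noindent\emph{Step 2: test functions from the kernel of $F$.}
Let $\Pi$ be the orthogonal projection onto $\ker F$, so that $\tr\Pi\ge r/2$.
For a long block $J$, let $v_{jJ}$ be the restriction of $\Pi e_j$ to $J$. Thus
$\sum_Jv_{jJ}=\Pi e_j$ and $\sum_J\|v_{jJ}\|^2=\Pi_{jj}\le1$. Put
\[
 \theta(z)=\operatorname{sign}(z)\,1_{\{|z|>\tau\}},\qquad
 \kappa=\E Z\theta(Z)=\sqrt{2/\pi}\,e^{-\tau^2/2}=\sqrt{2/\pi}\,L^{-1/8},
\]
and note that $\E|\theta(Z)|\le\kappa/\tau$. Define $h=(h_1,\dots,h_r)$ on $\cB$
by
\[
 h_j=\|v_{jJ}\|\,\theta\big(\ip{v_{jJ}}g/\|v_{jJ}\|\big),
\]
with $h_j=0$ if $v_{jJ}=0$. By rotation invariance,
$\E[h_jg\mid J]=\kappa v_{jJ}$. Hence
\begin{equation}\label{eq:hmean}
 \E\,h_jx=\frac{\kappa}{\sqrt{Lr}}\,\Pi e_j,\qquad
 \E|h_j|\le\frac\kappa{\tau L}\sum_J\|v_{jJ}\|\le\frac{\kappa}{\tau\sqrt L}.
\end{equation}
With $m=\kappa/(\tau\sqrt L)$, we have $|h_j|\le1\le L^2m$ once $L_0$ is large.
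Applying~\eqref{eq:cross} to each $h_j$ and summing gives
\[
 \E\ip{Fh}q\ge\frac{\kappa\tr\Pi}{\sqrt{Lr}}-\frac\kappa4\sqrt{\frac rL}
 \ge\frac\kappa4\sqrt{\frac rL}.
\]
On the other hand, $\E\ip{Fh}{Fx}=\sum_j\ip{F_j}{F\,\E h_jx}=0$,
by~\eqref{eq:hmean} and $F\Pi=0$. Therefore
\begin{equation}\label{eq:corr}
 \E\ip{Fh}{q-Fx}\ge\frac\kappa4\sqrt{\frac rL}.
\end{equation}

\medskip\noindent\emph{Step 3: $Fh$ is small.}
Let $h^\circ=h-\kappa\Pi g$, so that $Fh=Fh^\circ$. Since
$(\Pi g)_j=\ip{v_{jJ}}g$, the coordinate $h_j^\circ$ is given by the same formula
as $h_j$, with $\theta^\circ(z)=\theta(z)-\kappa z$ in place of $\theta$.

The function $\theta^\circ$ is odd and orthogonal to $z$, so its Hermite
expansion begins in degree at least $3$. Also $\E\theta^\circ(Z)^2\le1$. For
jointly Gaussian standard variables $Z,Z'$ with correlation $\rho$, the
normalized Hermite polynomials satisfy
$\E H_i(Z)H_{i'}(Z')=\delta_{ii'}\rho^i$. It follows that
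$|\E\theta^\circ(Z)\theta^\circ(Z')|\le\rho^2$. Fix $J$ and sum over the indices
with non-zero $v_{jJ}$ and $v_{lJ}$. Then
\[
 \sum_{j,l}\big|\E[h_j^\circ h_l^\circ\mid J]\big|
 \le\sum_{j,l}\frac{\ip{v_{jJ}}{v_{lJ}}^2}{\|v_{jJ}\|\,\|v_{lJ}\|}
 \le\sum_j\frac{\sum_l\ip{v_{jJ}}{v_{lJ}}^2}{\|v_{jJ}\|^2}\le r .
\]
The second inequality uses $2/(st)\le s^{-2}+t^{-2}$ and the symmetry in $j,l$.
The third uses $\ip{v_{jJ}}{v_{lJ}}=\ip{\Pi v_{jJ}}{e_l}$, which shows that the
inner sum equals $\|\Pi v_{jJ}\|^2$. Moreover,
$\E\|h^\circ\|^2\le\frac1L\sum_{j,J}\|v_{jJ}\|^2\le r/L$. By~\eqref{eq:gram},
\begin{equation}\label{eq:Fh}
 \E\|Fh\|^2\le\E\|h^\circ\|^2+\frac\tau{4L}\sum_{j,l}|\E h_j^\circ h_l^\circ|
 \le\frac{2\tau r}L .
\end{equation}

\medskip
Finally, apply Cauchy-Schwarz to~\eqref{eq:corr}, and use~\eqref{eq:rigid}
and~\eqref{eq:Fh}. This gives $\kappa\le C\tau L^{-1/4}$, that is,
$L^{1/8}\le C\sqrt{\log L}$. For $L_0$ large enough, this is a contradiction.
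\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Suppose first that $N\ge\e^{-3}$. Take the $N$ points of Theorem~\ref{thm:LN},
and repeat each $k$ times. If $k=1$, the edge between $y$ and $y'$ has squared
radius $\|y-y'\|^2/4$. If $k\ge2$, the vertex made of the $k$ copies of a point
has radius zero, so these copies have a common image. The vertex made of $k-1$
copies of $y$ and one copy of $y'$ has squared radius $(k-1)\|y-y'\|^2/k^2$. In
either case, a $(k,\e)$-image preserves all squared distances up to $1\pm\e$.
Thus $d=\Omega(\e^{-2}\log N)$.

Now suppose that $N_0\le N<\e^{-3}$. Then $\e<N_0^{-1/3}$ is as small as we wish.
Put
\[
 \lambda=\frac{c_0\sqrt{\log(1/\e)}}{\e},\qquad
 L=\big\lfloor\min\{\sqrt N/2,\ \lambda\}\big\rfloor,\qquad
 a=\Big\lfloor\frac{c_0\sqrt{\log L}}{\e L}\Big\rfloor .
\]
For $N_0$ large, we have $L\ge L_0$, $2L^2+3\le N$ and $\lambda\ge1/\e$. Hence
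$L/\sqrt{\log L}\le\lambda/\sqrt{\log\lambda}\le c_0/\e$, and so $a\ge1$.
Lemma~\ref{lem:core} gives
\[
 d>\frac{aL^2}2\ge\frac{c_0L\sqrt{\log L}}{4\e}
 \ge c\min\Big\{\frac{\sqrt{N\log N}}\e,\ \frac{\log(1/\e)}{\e^2}\Big\}.
\]
Since $\log(1/\e)>\frac13\log N$, this is at least a constant times $\Phi(N,\e)$.
\end{proof}

\begin{remark}
Repeated points are not essential. If arbitrarily small perturbations of $P$ had
$(k,\e)$-images in $\R^d$, these images would be bounded up to translation. A
subsequence would then converge to a $(k,\e)$-image of $P$.
\end{remark}

\section{Extensions}\label{sec:ext}

Because the sets $\Delta_k$ are nested, $k$ need not be chosen before the
reduction. It is enough to know a lower bound for it.

\begin{corollary}\label{cor:all}
The map of Theorem~\ref{thm:upper} gives a $(k',\e)$-image of $P$ for every
$k\le k'\le n$ simultaneously.
\end{corollary}

\begin{proof}
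Combine~\eqref{eq:goal} and Lemma~\ref{lem:rad} with
$\Delta_{k'}\subseteq\Delta_k$.
\end{proof}

Next is the terminal version. The corresponding result in~\cite{ABDL} uses
$O(\e^{-2}\log n)$ dimensions.

\begin{corollary}
There is a map $f:\R^D\to\R^d$ with $d=O(\e^{-2}\log(2n/(k\e)))$ such that, for
every $k\le k'\le n$, the family $f(P)$ is a $(k',\e)$-image of $P$ and
\[
 (1-\e)\,d^2_{P,k'}(x)\le d^2_{f(P),k'}(f(x))\le(1+\e)\,d^2_{P,k'}(x)
 \qquad\text{for all }x\in\R^D .
\]
\end{corollary}

\begin{proof}
Take the map of Theorem~\ref{thm:terminal}. The first claim follows as in
Corollary~\ref{cor:all}. For the second, minimize the two sums
in~\eqref{eq:terminal} over $\nu\in\Delta_{k'}$.
\end{proof}

The last result shows that the linear maps considered in~\cite{ABDL} cannot give
Theorem~\ref{thm:upper}, even if they are chosen with knowledge of the data.

\begin{theorem}
Let $k\ge2$, and suppose that $m=\lfloor\sqrt{n-k}\rfloor$ is at least
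$\max\{N_0,\e^{-3}\}$. There is a family $P$ of $n$ points such that, if
$f$ is an affine map into $\R^d$ and $f(P)$ is a $(k,\e)$-image of $P$, then
$d=\Omega(\e^{-2}\log(n-k))$.
\end{theorem}

\begin{proof}
Let $X$ be the $m$-point set of Theorem~\ref{thm:LN}. Let $P$ consist of all the
differences $y-y'$ with $y,y'\in X$, together with copies of the origin. There
are at least $k$ such copies. The vertex made of $y-y'$ and $k-1$ copies of the
origin has squared radius $(k-1)\|y-y'\|^2/k^2$. So the linear part of $f$
preserves the squared distances in $X$ up to $1\pm\e$, and Theorem~\ref{thm:LN}
applies.
\end{proof}

\section{Conclusion and Future Work}\label{sec:concl}

\noindent{\bf The approximate $k$-distance.}
Arya et al.\ also preserve the radii for the approximate $k$-distance of Buchet
et al.~\cite{BCOS}, whose vertices are the points $p_i$ with weights
$-d^2_{P,k}(p_i)$. There the dependence on $n$ cannot be removed. Take the
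standard basis of $\R^n$, for which $d^2_{P,k}(p_i)=2(k-1)/k$. The squared
radius of a vertex is its squared $k$-distance. The squared radius of an edge is
a quarter of its squared length, plus a number between the squared radii of its
ends. Preserving these radii forces all squared distances to be $2\pm O(\e)$.
For small $\e$, a volume argument then gives $d=\Omega(\log n)$ for every $k$.

\medskip\noindent{\bf Small values of $k$.}
Theorems~\ref{thm:upper} and~\ref{thm:lower} determine the best bound in terms of
$n/k$ and $\e$. When $N<\e^{-3}$, our lower bound needs $k$ to be large, and some
such condition is necessary. For $k=1$ and $n\approx\e^{-2}$, the
bound~\eqref{eq:jain} is smaller than $\Phi$ by a factor of order
$\sqrt{\log n}$. We have not determined how the optimal dimension passes from one
bound to the other as $k$ grows.

\medskip\noindent{\bf Persistence diagrams.}
Our lower bound concerns maps that preserve the radius of each simplex. We do not
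know whether fewer dimensions suffice if only the persistence diagram has to be
approximated.

\section*{Appendix}

\begin{proof}[Proof of Lemma~\ref{lem:tests}]
All integrals are with respect to $\mu$. The letters $X,X'$ denote unions of
cells, and we assume $k\ge2$.

From $\E e^{\|g\|^2/4}=2^{b/2}$ and $y_+\le(4/b)e^{by/4}$, we get
$\E(\|x\|^2-3)_+\le(4/b)e^{-2b/5}$. Since $\cB$ has mass $L^2\le b^2$, and
$\|x\|\le1$ outside $\cB$, it follows that $\int(\|x\|^2-3)_+\le4$. By Jensen's
inequality on each cell,
\begin{equation}\label{eq:bounded}
 \int_X\|p\|^2\le\int_X\|x\|^2\le10\qquad\text{whenever }\mu(X)\le2 .
\end{equation}

Put $V_p(X)=\mu(X)\int_X\|p\|^2-\|\int_Xp\|^2$, and define $V_q(X)$ in the same
way. By~\eqref{eq:var}, $V_p(X)$ is $k^{-2}$ times the sum of the squared
distances over the unordered pairs of cells in $X$. If $\mu(X)=1$, it is the
squared radius of the vertex $X$, and so
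\begin{equation}\label{eq:V}
 |V_q(X)-V_p(X)|\le\e V_p(X).
\end{equation}
The same holds whenever $\mu(X)\ge1$: sum~\eqref{eq:V} over all choices of $k$
cells from $X$, and note that each pair is counted equally often. Taking $X=\cO$
shows that $q$ is constant on $\cO$. Translate so that this constant is $0$.

For $\mu(X)\le2$, let
\[
 \alpha(X)=\int_X(\|q\|^2-\|p\|^2),\qquad
 \beta(X)=\Big\|\int_Xq\Big\|^2-\Big\|\int_Xp\Big\|^2 .
\]
Adding cells of $\cO$ changes neither quantity. Enlarge $X$ in this way to mass
$m\in\{2,3\}$. Then~\eqref{eq:V} and~\eqref{eq:bounded} give
$|m\alpha(X)-\beta(X)|\le30\e$ for both values of $m$. Hence
$|\alpha(X)|\le60\e$ and $|\beta(X)|\le150\e$. Splitting $\cB$ into $L^2$ sets of
mass $1$ and using $\E\|p\|^2\le1$, we obtain $\E\|q\|^2\le1+60\e$.

If $\mu(X),\mu(X')\le1$, expanding the squares shows that
\[
 2\Big(\Big\langle\int_Xq,\int_{X'}q\Big\rangle
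 -\Big\langle\int_Xp,\int_{X'}p\Big\rangle\Big)
 =\beta(X\cup X')+\beta(X\cap X')-\beta(X\setminus X')-\beta(X'\setminus X).
\]
The right side is at most $600\e$ in absolute value. A non-negative function that
is constant on cells and has $\|h\|_*\le1$ is a convex combination of indicators
of such sets $X$. A signed function with $\|h\|_*\le1$ is a difference of two
non-negative ones. Finally, averaging an arbitrary $h$ over each cell does not
increase $\|h\|_*$, and changes neither $\int hp$ nor $\int hq$. By bilinearity
and homogeneity, \eqref{eq:tests} therefore holds with $p$ in place of $x$ and
$1200\e$ in place of $\eta$.

It remains to replace $p$ by $x$. We have
$\|\int h(x-p)\|\le\|h\|_*\int\|x-p\|$, and both $\|\int hx\|$ and $\|\int hp\|$
are at most $N\|h\|_*$. The additional error is thus at most
$2N\|h\|_*\|h'\|_*\int\|x-p\|$. For large $k$, this is at most
$\e\|h\|_*\|h'\|_*$.
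\end{proof}

\end{document}
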